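\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\Gra}{\mathsf{Gra}}
\newcommand{\GG}{\mathsf{GG}}
\newcommand{\LG}{\mathsf{LG}}
\newcommand{\hLG}{\widehat{\mathsf{LG}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\hag}{\hat{\mathfrak{g}}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short comparison of two models for the framed little disks operad}
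\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lindell--Willwacher and Khoroshkin--Willwacher models of the
framed little disks operads are quasi-isomorphic as dg Hopf cooperads, by a
substitution in the generators of the dual operads.
\end{abstract}

\maketitle

\section{Introduction}

The framed little $n$-disks operad is the semi-direct product of the little
$n$-disks operad with the rotation group $G=\SO(n)$. Algebraic models for it
were found by Giansiracusa--Salvatore \cite{GS} and \v Severa \cite{Severa} in
dimension two, and by Khoroshkin--Willwacher \cite{KW} in general. The model of
\cite{KW} is again a semi-direct product $\GG_n\circ\hat H$. Here $\GG_n$ is
Kontsevich's cooperad of graphs, $\hat H$ is a resolution of the Hopf algebra
$H(G)$, and the coaction is recorded by a Maurer--Cartan element $m$ of the
graph complex with coefficients in $H(BG)$. Lindell and Willwacher \cite{LW}
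built a more symmetric dg Hopf cooperad $\LG_n$, in which $m$ enters the
differential instead of the cocomposition. Their main theorem
\cite[Theorem~5]{LW} says that the two are quasi-isomorphic.

Their proof, which is the only one we know of, passes to a resolved version
$\hLG_n$ of $\LG_n$ and then moves $m$ in four steps
\cite[Sections 5.3, 5.4]{LW}. It constructs a second cocomposition on $\hLG_n$.
It extends the action of the graph complex to coefficients in a Koszul complex,
losing compatibility with the cocomposition. It trivializes $m$ over these
coefficients by a gauge transformation. Finally, it computes the failure of
compatibility and integrates it.

We show here that all four steps can be omitted. Once operations of arity zero
are allowed, the operad dual to $\hLG_n$ lies in an operad with a very simple
presentation. Its generators are undecorated graphs, together with a unary
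operation $x_I$ and a nullary operation $\alpha_I$ for each monomial $p^I\neq1$
of $H(BG)$. The comparison map fixes undecorated graphs and sends
\begin{equation}\label{equ:intro}
 x_I\longmapsto x_I-\dot m_I,\qquad \alpha_I\longmapsto 0,
\end{equation}
where $\dot m_I$ is the coefficient of $p^I$ in $m$ with one vertex made
external. Compatibility with all the structure is checked on generators, and a
filtration by the number of edges finishes the proof.

The intermediate object $\hLG_n$ and the use of the acyclicity of Koszul
complexes are taken from \cite{LW}. Treating internal vertices as freely
adjoined nullary operations is the approach to operadic twisting \cite{W,DW}
proposed by Chuang--Lazarev \cite{CL} and developed by
Dotsenko--Shadrin--Vallette \cite{DSV}. Semi-direct products of dg operads go
back to Salvatore--Wahl \cite{SW}. What we add is the presentation in
Lemma~\ref{lem:pres} and the substitution \eqref{equ:intro}. Apart from the
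definitions of the models, the only input is that polynomial algebras are
Koszul. The definitions are recalled in Sections~\ref{sec:prelim}--\ref{sec:def},
and the proof occupies Sections~\ref{sec:pres}--\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Fix $n\geq2$. The ground field is $\R$, differentials have degree $+1$, and
signs follow the Koszul rule. We write $V^*$ for the degreewise dual of $V$. A
dg Hopf cooperad is a cooperad in dg commutative algebras.

Each cooperad of graphs below is a direct sum over the number $k$ of internal
vertices. For fixed $k$ and fixed arity, the summand is bounded below and
finite dimensional in each degree. The dual is a product over $k$, and the
continuous maps between such duals are exactly the transposes of linear maps.
We may therefore work with the dual complete Hopf operads. Their tensor
products are completed, and their morphisms and derivations are continuous.

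\subsection{Operads and cooperads}\label{sec:operads}
We call operations of arity zero \emph{constants}. For a unary operation $u$
and an operation $q$ of arity $r\geq 0$, write $uq=u\circ_1q$ and
\[
 \ad_u q=[u,q]=uq-(-1)^{|u||q|}\sum_{i=1}^r q\circ_iu .
\]
The map $\ad_u$ is a derivation, and $[u,q]=uq$ if $q$ is a constant. We need
two standard constructions.

First, let a dg Lie algebra $\mathfrak h$ act on a Hopf operad $\cO$ by
biderivations, that is, by derivations which are also coderivations. The
semi-direct product $\cO\circ\mU\mathfrak h$ has components
$\cO(r)\otimes(\mU\mathfrak h)^{\otimes r}$. It is generated by the operad
$\cO$ and the algebra $\mU\mathfrak h$ of unary operations, subject to
$[x,q]=x\cdot q$ for $x\in\mathfrak h$ and $q\in\cO$. Elements of $\mathfrak h$
are primitive. Semi-direct products of Hopf cooperads are defined dually.

Second, one can freely adjoin a graded space $V$ of constants to an operad
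$\cO$. After completion this gives
\[
 \cO[[V]](r)=\prod_{k\geq0}\bigl(\cO(r+k)\otimes V^{\otimes k}\bigr)_{S_k}.
\]

\subsection{The special orthogonal group}
The algebra $A=H(BG)$ is polynomial on finitely many generators of positive
even degree. We denote its monomials by $p^I$, where $I$ is a multi-index and
$p^0=1$. Elements of $A\hot V$ are formal series $\sum_Ip^Iv_I$, to which all
operations are extended $A$-linearly.

Let $\hag$ be the free graded Lie algebra on generators $x_I$ of degree
$1-|p^I|$, for $I\neq0$, with differential
\[
 dX=-X^2,\qquad\text{where } X=\sum_{I\neq0}p^Ix_I .
\]
Its enveloping algebra $\hat U$ is the free associative algebra on the $x_I$.
The dual $\hat H$ of $\hat U$ is the bar construction of $A$ with the shuffle
product, denoted $\hat H(G)$ in \cite{LW}. Making $\hag$ abelian and killing
the $x_I$ with $p^I$ decomposable gives, dually, an inclusion of the exterior
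Hopf algebra $H=H(G)$ into $\hat H$.

Regard $X$ as a linear map $\hat H\to A$. The Koszul complexes
$K=H\otimes A\subset\hat K=\hat H\otimes A$ have the differential
\begin{equation}\label{equ:dK}
 d(h\otimes a)=dh\otimes a+\sum(-1)^{|h'|}h'\otimes X(h'')a .
\end{equation}
They are augmented dg commutative $A$-algebras, on which $H$ and $\hat H$
respectively coact from the left. We use the following classical form of the
Koszul property of $A$, see \cite[Chapters 2, 3]{LV}:
\begin{equation}\label{equ:koszul}
 \text{the maps }\ H\to\hat H,\quad \R\to K,\quad \R\to\hat K\
 \text{ are quasi-isomorphisms.}
\end{equation}

\section{Graph complexes}

We recall Kontsevich's constructions \cite{Kontsevich,W} in a notation suited
to computing with generators. Graphs on $r\geq0$ numbered vertices span the
graded commutative algebra generated by edges $\omega_{ij}=(-1)^n\omega_{ji}$
of degree $n-1$, where $i=j$ is allowed. These algebras form a Hopf cooperad
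under subgraph contraction, $\Gamma\mapsto\sum\pm\,\Gamma/\Gamma'\otimes\Gamma'$.
Let $\Gra$ be the dual Hopf operad. Its composition inserts a graph at a vertex
and reconnects the incident edges in all ways.

Adjoin a constant $\alpha$ of degree $n$ and put
\[
 \cP=\Gra[[\R\alpha]].
\]
Vertices filled by $\alpha$ are called internal, and the others external. We
pair two such graphs by summing over all bijections between their internal
vertices. This makes $\cP$ dual to the Hopf cooperad of all graphs with
internal and external vertices, whose cocomposition contracts subgraphs and
whose product glues along external vertices. A graph is primitive in $\cP$ if
it is indecomposable under gluing. For example,
$\Delta\alpha=\alpha\otimes\varnothing+\varnothing\otimes\alpha$, where
$\varnothing\in\Gra(0)$ is the empty graph.

Let $\gamma=\gamma(\alpha)\in\cP(0)$ be a series of nonempty connected graphs,
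and let $|\gamma|$ denote its degree minus $n$. It determines two objects of
degree $|\gamma|$:
\begin{itemize}
\item the derivation $\partial_\gamma$ of $\cP$ which vanishes on $\Gra$ and
sends $\alpha$ to $\gamma$;
\item the element $\dot\gamma\in\cP(1)$, written $\gamma_1$ in \cite{LW},
obtained by making one vertex external in all ways.
\end{itemize}
Thus $\dot\gamma$ is the derivative of $\gamma$ with respect to $\alpha$: for a
derivation $\theta$ vanishing on $\Gra$ we have
$\theta\gamma=(-1)^{|\theta||\gamma|}\dot\gamma\,\theta(\alpha)$. The Lie
bracket of such series and their action on $\cP$ are
\begin{equation}\label{equ:action}
 [\gamma,\nu]=\dot\gamma\nu-(-1)^{|\gamma||\nu|}\dot\nu\gamma,
 \qquad
 \gamma\cdot q=[\dot\gamma,q]-\partial_\gamma q .
\end{equation}

For $|z|=1$, possibly with coefficients in $A$, the Maurer--Cartan equation
$[z,z]=0$ reads $\dot zz=0$. Make one vertex external in this equation. The
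vertices of the second factor contribute $\dot z^2$. Those of the first
contribute $-\partial_z\dot z$, the sign coming from the exchange of two odd
elements. Hence
\begin{equation}\label{equ:MC}
 \partial_z\dot z=\dot z^2 .
\end{equation}

This applies to the element $\delta$ given by one half of the graph with two
vertices joined by an edge. The differential of $\cP$ is $dq=\delta\cdot q$.
The dual $\GG_n^*$ of Kontsevich's cooperad is the dg Hopf suboperad of $\cP$
formed by the graphs in which every component contains an external vertex and
no internal vertex is univalent. The graph complex $\GC_n$ consists of the
series of connected, 1-vertex irreducible graphs with all vertices at least
bivalent, with differential $[\delta,-]$. Irreducibility says that $\dot\gamma$
is primitive, and $\GC_n$ acts on $\cP$ and on $\GG_n^*$ by biderivations.

\section{The model of Khoroshkin and Willwacher}

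Fix a Maurer--Cartan element
\[
 m=\sum_{I\neq0}p^Im_I\in A\hot\GC_n,
 \qquad\text{and put } z=\delta+m,
\]
so that $[z,z]=0$. Then $x_I\mapsto m_I$ is a morphism of dg Lie algebras
$\hag\to\GC_n$, and we can form
\[
 \cQ=\cP\circ\hat U .
\]
In this dg Hopf operad we have, for $q\in\cP$,
\begin{equation}\label{equ:Q}
 [X,q]=[\dot m,q]-\partial_mq,\qquad
 dq=[\dot\delta,q]-\partial_\delta q,\qquad
 dX=-X^2 .
\end{equation}
The dg Hopf cooperad $\GG_n\circ\hat H$ has as its dual the suboperad
$\GG_n^*\circ\hat U\subset\cQ$.

By \cite{KW}, see also \cite[Theorem~4]{LW}, the cooperad $\GG_n\circ\hat H$ is
a real model of the framed little $n$-disks operad for a specific $m$. For even
$n$ this $m$ is a multiple of the Euler class times the graph with one vertex
and one edge. For odd $n$ it is a power series in the top Pontryagin class,
whose coefficients are multiples of the graphs with two vertices joined by
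$3,5,7,\dots$ edges. Our argument works for every $m$.

\section{The model of Lindell and Willwacher}

\subsection{Decorated graphs}\label{sec:def}
We recall the construction of \cite[Sections 5.1, 5.2]{LW}. Consider graphs
carrying an element of $H$ at each external vertex and an element of $K$ at
each internal vertex. The product glues along external vertices and multiplies
their decorations. A cocomposition contracts a subgraph, applies the coproduct
or the coaction to each decoration in that subgraph, and places the product of
the left factors on the new external vertex. The differential is the sum of
three operations.
\begin{enumerate}
\item[(i)] Apply the differential of the decorations.
\item[(ii)] For each term $a\gamma$ of $z$, with $a\in A$, and each subgraph
$\nu$ without external vertices, contract $\nu$ to an internal vertex, with
coefficient $\pm\langle\nu,\gamma\rangle$. If $\kappa_1,\dots,\kappa_j$ are the
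decorations of $\nu$, the new vertex carries
$\kappa_1\cdots\kappa_ja$.\footnote{The arXiv text of \cite[Section 5.1]{LW}
first projects the $\kappa_i$ to $H$. We read this as a misprint, since edge
contraction would then be incompatible with the Koszul differential. Also, the
exclusion below of components without external vertices is implicit there, in
the identity $\LG'_{n,\R,\R}=\GG'_n$.} The sign is the Koszul sign, normalized
as in \eqref{equ:action}: without decorations, the transpose of this operation
is $-\partial_\gamma$.
\item[(iii)] Apply the operation whose transpose is $\ad_{\dot\delta}$. Here
$\dot\delta$ is evaluated on a decorated graph by first applying the
augmentations to all decorations.
\end{enumerate}
Parts (ii) and (iii) together are the action of $\delta+m$ defined in
\cite{LW}. The element $m$ does not contribute to (iii), because its
coefficients have augmentation zero.

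The dg Hopf cooperad $\LG_n$ is obtained by setting to zero all graphs having
either a component without external vertices, or a univalent internal vertex
decorated by $1$. Using $(\hat H,\hat K)$ in place of $(H,K)$ gives $\hLG_n$.
The inclusions $H\subset\hat H$ and $K\subset\hat K$ preserve all the structure
just used, so they induce a morphism $\iota\colon\LG_n\to\hLG_n$.

\begin{theorem}[{Lindell--Willwacher \cite[Theorem 5]{LW}}]\label{thm:main}
For every $n\geq2$ there are quasi-isomorphisms of dg Hopf cooperads
\[
 \LG_n\xrightarrow{\ \iota\ }\hLG_n\xleftarrow{\ F\ }\GG_n\circ\hat H .
\]
\end{theorem}

The map $F$ will be the transpose of the substitution \eqref{equ:intro}.

\subsection{A presentation of the dual operad}\label{sec:pres}
Let $\cL$ be the dual of the cooperad of all $(\hat H,\hat K)$-decorated
graphs, including arity zero and before any graphs are set to zero. Thus
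$\hLG_n^*\subset\cL$. In $\cL$ the external vertices are decorated by $\hat U$
and the internal ones by $\hat K^*=\hat U\otimes A^*$. Let $\alpha_I\in\cL(0)$
be the single internal vertex decorated by $1\otimes(p^I)^*$, and put
\[
 \beta=\sum_Ip^I\alpha_I .
\]
The decoration of $\alpha_0$ is the augmentation of $\hat K$, so the element
$\dot\delta\in\cL(1)$ in (iii) is formed with $\alpha=\alpha_0$. We write
$z(\beta)$ for the result of filling all vertices of $z$ with $\beta$.

\begin{lemma}\label{lem:pres}
As a complete graded operad, $\cL$ is generated by the operad $\Gra$, the unary
operations $x_I$ $(I\neq0)$ and the constants $\alpha_I$ (all $I$), subject
only to $[x_I,g]=0$ for $g\in\Gra$. The $x_I$ and $\alpha_I$ are primitive. The
derivation $d_0=d-\ad_{\dot\delta}$ satisfies
\begin{equation}\label{equ:L}
 d_0g=0,\qquad d_0\beta+X\beta+z(\beta)=0,\qquad d_0X+X^2=0 .
\end{equation}
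\end{lemma}

\begin{proof}
Let $V$ be the span of the $\alpha_I$. Since $\hat K^*$ is the free
$\hat U$-module on their decorations,
\[
 \cL(r)=\prod_{k\geq0}\bigl(\Gra(r+k)\otimes\hat U^{\otimes(r+k)}
 \otimes V^{\otimes k}\bigr)_{S_k}.
\]
The transpose of a cocomposition inserts a graph at an external vertex, and
lets the decoration of that vertex act diagonally on the decorations of the
inserted graph. In other words $\cL=(\Gra\circ\hat U)[[V]]$, where $\hag$ acts
trivially on $\Gra$. As $\hat U$ is free on the $x_I$, the presentation follows
from Section~\ref{sec:operads}. The $x_I$ are primitive already in $\hat U$,
and the $\alpha_I$ are primitive because a single vertex is indecomposable.

The derivation $d_0$ is the transpose of (i) plus (ii). On graphs without
internal vertices only (i) contributes, which gives the first and third
equations. For the second, note that the decoration of $\beta$, viewed in
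$A\hot\hat K^*=\Hom(\hat K,A)$, is the map $\pi(h\otimes a)=\epsilon(h)a$, with
$\epsilon$ the counit. By \eqref{equ:dK} and the multiplicativity of
$\epsilon$,
\[
 \pi\bigl(d(h\otimes a)\bigr)=X(h)a,\qquad
 \pi(\kappa_1\cdots\kappa_ja)=\pi(\kappa_1)\cdots\pi(\kappa_j)a .
\]
The first identity says that the transpose of (i) sends $\beta$ to $-X\beta$.
The second says that the transpose of (ii) sends $\beta$ to $-z(\beta)$.
\end{proof}

\subsection{The substitution}

\begin{proposition}\label{prop:Phi}
There is a morphism of dg Hopf operads $\Phi\colon\cL\to\cQ$ which is the
identity on $\Gra$ and satisfies
\[
 \Phi(X)=X-\dot m,\qquad \Phi(\beta)=\alpha .
\]
\end{proposition}

\begin{proof}
Put $Y=X-\dot m\in A\hot\cQ(1)$. The first equation of \eqref{equ:Q} becomes
\begin{equation}\label{equ:Y}
 [Y,q]=-\partial_mq\qquad(q\in\cP).
\end{equation}
In particular $[Y,g]=0$ for $g\in\Gra$. By Lemma~\ref{lem:pres} our formulas
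therefore define a morphism of graded operads. It is defined on the completion
because it never lowers the number of internal vertices. It sends the primitive
generators $x_I$, $\alpha_I$ to primitive elements. Since coproducts and
counits are operad morphisms, $\Phi$ preserves them.

Put $d_0=d-\ad_{\dot\delta}$ on $\cQ$ as well. As
$\Phi(\dot\delta)=\dot\delta$, it remains to show that $\Phi$ commutes with
$d_0$ on generators. That is, we must check \eqref{equ:L} in $\cQ$, with
$(Y,\alpha)$ in place of $(X,\beta)$. By \eqref{equ:Q} we have
$d_0=-\partial_\delta$ on $\cP$ and $d_0X=-X^2-[X,\dot\delta]$. Thus $d_0g=0$,
and \eqref{equ:Y} gives
\[
 d_0\alpha+Y\alpha+z=-\delta-m+z=0 .
\]
Finally,
\begin{align*}
 d_0Y+Y^2
 &=-[X,\dot z]+\partial_\delta\dot m+\dot m^2\\
 &=\partial_m\dot z+\partial_\delta\dot m-[\dot m,\dot\delta]-\dot m^2\\
 &=(\partial_z\dot z-\dot z^2)-(\partial_\delta\dot\delta-\dot\delta^2),
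\end{align*}
which vanishes by \eqref{equ:MC}, applied to $z$ and to $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first check that $\Phi$ maps $\hLG_n^*$ into $\GG_n^*\circ\hat U$. Elements
of $\cL(r)$ are series of composites
\[
 \Gamma=g(u_1,\dots,u_r,c_1,\dots,c_k),
\]
where $g\in\Gra(r+k)$ is a graph, $u_i\in\hat U$, and each $c_j$ has the form
$c=x_{I_1}\cdots x_{I_l}\alpha_J$ with $l\geq0$. These $c$ give a basis of
$\hat K^*$, and all of them except $\alpha_0$ vanish on $1\in\hat K$. Hence
$\hLG_n^*$ consists of the series of those $\Gamma$ in which every component
has an external vertex and no univalent vertex is filled by $\alpha_0$. By
\eqref{equ:Y},
\[
 \Phi(c)=
 \begin{cases}
 (-1)^l\,\partial_{m_{I_1}}\cdots\partial_{m_{I_l}}\alpha&\text{if }J=0,\\
 0&\text{if }J\neq0 .
 \end{cases}
\]
For $c\neq\alpha_0$ this is a possibly zero series of connected graphs with all
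vertices at least bivalent, because the $m_I$ are such series. Inserting these
graphs creates neither a new component nor a univalent vertex. Moreover,
$\Phi(u_i)$ is a polynomial in the $x_I$ and the $\dot m_I$, which all belong
to the suboperad $\GG_n^*\circ\hat U$. So $\Phi$ restricts as claimed, and the
restriction is the transpose of a morphism of dg Hopf cooperads
\[
 F\colon\GG_n\circ\hat H\to\hLG_n .
\]
Every term of $\Phi(u_i)-u_i$, and of $\Phi(c)$ for $c\neq\alpha_0$, contains
an edge. Up to graphs with more edges, $\Phi$ therefore just evaluates the
internal decorations on $1$. Dually, up to graphs with fewer edges, $F$ just
decorates every internal vertex by $1$.

Now filter the three cooperads of the theorem by the number of edges. The maps
$\iota$ and $F$ preserve the filtrations. In the associated graded complexes
only the differential of the decorations survives, since all other terms remove
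an edge. Fix a graph with numbered vertices in which every component has an
external vertex. Suppose it has $r$ external vertices, $s$ univalent internal
vertices and $t$ further internal vertices. On the decorations of this graph,
$\iota$ and $F$ induce the natural maps
\[
 H^{\otimes r}\otimes(K/\R)^{\otimes s}\otimes K^{\otimes t}
 \longrightarrow
 \hat H^{\otimes r}\otimes(\hat K/\R)^{\otimes s}\otimes\hat K^{\otimes t}
 \longleftarrow
 \hat H^{\otimes r}\otimes(\R/\R)^{\otimes s}\otimes\R^{\otimes t},
\]
where the last complex is $\hat H^{\otimes r}$ if $s=0$ and zero otherwise.
Both maps are quasi-isomorphisms by \eqref{equ:koszul} and the K\"unneth
formula. The associated graded maps of $\iota$ and $F$ are obtained from these
by shifting degrees, summing over graphs, and taking coinvariants for the
finite groups that renumber internal vertices. These operations are exact. The
filtrations are ascending, bounded below and exhaustive, so $\iota$ and $F$ are
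quasi-isomorphisms. \qed

\begin{remark}
The statement of the theorem presupposes that Section~\ref{sec:def} defines dg
Hopf cooperads. This too can be checked quickly in the present notation, in the
same way with or without hats. The transposes of (i) and (ii) are derivations,
since they act vertex by vertex and $\hat K$ is a dg comodule algebra with
coinvariant subalgebra $A$. The derivation $\nabla=d_0+\ad_X$ vanishes on
$\Gra$, and \eqref{equ:L} gives $\nabla^2=d_0^2$ and $\nabla\beta=-z(\beta)$.
Hence $d_0^2\beta=(\dot zz)(\beta)=0$. It follows that $d_0^2=0$, and that
$d^2$ is the commutator with $\dot\delta^2-\partial_\delta\dot\delta=0$. The
map $d$ is a coderivation because $\dot\delta$ and the coefficients of $d_0X$
and $d_0\beta$ are primitive.

Lastly, the graphs set to zero span a dg ideal and coideal. Indeed, a component
without external vertices persists in every term of a product, a cocomposition
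or the differential. A univalent internal vertex decorated by $1$ persists as
well, possibly becoming isolated, except in two terms of the differential. One
contracts its edge and the other deletes it together with its edge, and these
cancel exactly as in $\GG_n$.
\end{remark}

\end{document}
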